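# Classical Stability Margins of Multivariable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest gain and phase margins that a linear time-invariant controller can give a scalar plant have been known since the early 1980s, and they are the standard against which PID and other simple controllers are judged. This paper develops the corresponding theory for multivariable plants. For gain perturbations by positive definite matrices and phase perturbations by unitary matrices, we prove that a margin is achievable if and only if a pair of linear matrix inequalities is feasible. Their size is at most the number of right half plane poles and zeros. It follows that an $\mathcal H_\infty$ design always secures half of the optimum, in decibels and in angle, and that this factor is sharp. For a gain or phase common to all loops and a plant with one semisimple nonminimum-phase zero, the optimum is given by Horn's problem on sums of Hermitian matrices, and hence by a linear program. For independent loop gains, we characterize the plants with unbounded margin and show that recognizing them is NP-hard.

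## I. Introduction

How much gain margin, and how much phase margin, can feedback give an unstable plant? For scalar plants and linear time-invariant (LTI) controllers the answer is due to Tannenbaum [1] and to Khargonekar and Tannenbaum [2]; see also [3, Ch. 11]. Both maxima are explicit functions of one number, the least $\mathcal H_\infty$ norm $\gamma_{\rm opt}$ of the complementary sensitivity. These formulas make it possible to say what a restricted controller structure costs. Mao, Xu, Chen, Chen and Georgiou [4] used them to assess PID control of first- and second-order plants, and found that it gives up at most half of the optimal gain margin in decibels.

For a plant with several inputs there are three established notions of margin. The first applies one gain to all loops. Its maximization was taken up by Tannenbaum [5]. It leads to interpolation with a bound on the spectral radius, which Bercovici, Foias and Tannenbaum [7], [8] characterized by an optimization over similarity transformations that is not convex. The second notion lets each loop vary independently [9]. It belongs to structured singular value theory, where even the analysis of a given loop is NP-hard [10]. Infinite multivariable gain margins were studied in [6].

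The third notion, due to Bar-on and Jonckheere [11], [12], takes a gain to be a positive definite matrix and a phase to be a unitary matrix, so that it accounts for coupling between loops. Such margins can be computed for a given controller [13], and the multipliers that certify robustness of gain and phase type have been studied in [14]. In synthesis, however, the multiplier and the controller appear as a product. The usual substitute is the disk margin [16], which is conservative. To our knowledge, the maximal margins have not been determined.

We study all three maximization problems for plants of arbitrary order. The results are collected in Table I.

i) For matrix gains and phases the problem is solved exactly by two linear matrix inequalities (LMIs) built from the unstable poles, the nonminimum-phase zeros and their directions (Theorem 3.1). This is our main result.

ii) The scalar formulas, evaluated at $\gamma_{\rm opt}$, are upper bounds on these margins, and one half of each is a lower bound attained by $\mathcal H_\infty$ design. Both bounds are sharp. Unlike in the scalar case, the maximal gain margin does not determine the maximal phase margin.

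iii) For a common gain or phase and one semisimple nonminimum-phase zero, the optimum is the value of a linear program, whatever the pole structure (Theorem 4.2). For discrete-time state feedback with $m$ inputs and one Jordan block per unstable eigenvalue, it is determined by the larger of the spectral radius and the $m$th root of the Mahler measure.

iv) For independent loop gains, the margin is unbounded exactly when some subset of the inputs reaches every unstable pole and avoids every nonminimum-phase zero. Deciding this is NP-hard (Theorem 5.1).

Two ideas are taken from earlier work. Absorbing a multiplier into the design variable goes back to Rantzer and Megretski [15], who treated rank-one perturbations. Here the perturbations have full rank, and the problem reduces to finitely many variables. Theorem 4.1, which prepares iii), adapts the similarity principle of [7], [8]. The new step in iii) is to carry out that optimization, using the theorem of Klyachko [22] and its real version [23].

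Section II states the problem. Sections III, IV and V treat matrix, common and loop-wise perturbations. The longer proofs, and the tools they use, are in the appendices.

## II. Problem Formulation

Let $\mathbb C_+$ be the open right half plane and $\bar{\mathbb C}_+$ its closure, including $\infty$. A rational matrix is *stable* if it has no pole in $\bar{\mathbb C}_+$. It is *inner* if it is square, stable, unitary on the imaginary axis and, as a normalization, equal to $I$ at $\infty$. We put $F^\#(s)=\overline{F(\bar s)}$ and call $F$ *real* if $F^\#=F$. A matrix $M$ is *accretive* if $\operatorname{Re}M=(M+M^*)/2\succ0$. For $p\in\mathbb C_+$, let $b_p(s)=(s-p)/(s+\bar p)$.

Controllers are real, rational and proper. A controller $K$ stabilizes a plant $P$ with $m$ inputs if $S=(I+KP)^{-1}$, $SK$, $PS$ and $PSK$ are stable. We write $T=I-S$.

*Assumption 2.1:* $P$ is real, rational, proper and of full column normal rank. No point of $\bar{\mathbb C}_+$ is both a pole and a zero of $P$. There is at least one pole and at least one zero in $\mathbb C_+$.

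The perturbed plants are $Pe^{\eta H}$, where $H$ ranges over one of three classes:

- $\mathcal H_{\rm full}$, the Hermitian $m\times m$ matrices with $\|H\|\le1$;
- $\mathcal H_{\rm diag}$, the diagonal members of $\mathcal H_{\rm full}$;
- $\mathcal H_{\rm uni}$, the matrices $xI$ with $-1\le x\le1$.

For $\eta=\frac12\ln\mu$ with $\mu>1$, the perturbation is positive definite with eigenvalues in $[\mu^{-1/2},\mu^{1/2}]$. For $\eta=j\theta$ with $0<\theta<\pi$, it is unitary with eigenphases in $[-\theta,\theta]$. Only these two kinds of $\eta$ occur below. We call $\eta$ *achievable* for a class if one controller stabilizes $Pe^{\eta H}$ for all $H$ in the class. The maximal margins are
$$k_M=\sup\{\mu:\tfrac12\ln\mu\text{ is achievable}\},\qquad \theta_M=\sup\{\theta:j\theta\text{ is achievable}\},$$
with a superscript naming the class. Clearly $k_M^{\rm full}\le k_M^{\rm diag}\le k_M^{\rm uni}$, and likewise for $\theta_M$.

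*Remark 2.1:* Poles and zeros on the imaginary axis, and zeros at infinity, are allowed. If $\mathbb C_+$ contains no pole or no zero, Lemma B.1 with $G=\pm I$ gives $k_M=\infty$ and $\theta_M=\pi$ for every class. Perturbations at the plant output are handled by transposition. ∎

Let $\gamma_{\rm opt}$ be the infimum of $\|T\|_\infty$ over stabilizing controllers, and put
$$\kappa(\gamma)=\frac{\gamma+1}{\gamma-1},\qquad \vartheta(\gamma)=\sin^{-1}\frac1\gamma,\qquad \kappa(1)=\infty .$$

*Proposition 2.1* ([1]–[3]): If $m=1$, then $k_M=\kappa(\gamma_{\rm opt})^2$ and $\theta_M=2\vartheta(\gamma_{\rm opt})$.

We next extract the data on which the multivariable margins depend. Take real stable coprime factorizations $P=ND^{-1}=\tilde D^{-1}\tilde N$, and write
$$D=\Theta_pD_o,\qquad \tilde N=N_o\Theta_z ,$$
where $\Theta_p,\Theta_z$ are real and inner and $D_o,N_o$ are stable with full column rank throughout $\mathbb C_+$. A *pole direction* is a vector $w\neq0$ with $w^*\Theta_p(p)=0$ for some $p\in\mathbb C_+$. A *zero direction* is a vector $v\ne0$ with $\Theta_z(z)v=0$ for some $z\in\mathbb C_+$.

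Put $\Theta=\Theta_z\Theta_p$. Its inverse has a real minimal realization [19]
$$\Theta(s)^{-1}=I+B^{T}(sI-A)^{-1}B,\qquad A+A^T=BB^T. \tag{1}$$
The eigenvalues of $A$ are the $n$ poles and zeros of $P$ in $\mathbb C_+$, and the sizes of its Jordan blocks are their partial multiplicities. Let $\Pi$ be the spectral projection of $A$ that belongs to the poles, and let
$$J=I-2\Pi .$$
Thus $J^2=I$ and $e^{\eta J}=e^{-\eta}\Pi+e^{\eta}(I-\Pi)$. The next statement is a form of known results; cf. [17].

*Proposition 2.2:* We have $\gamma_{\rm opt}=\|\Pi\|=\|I-\Pi\|=\gamma(\Theta_p,\Theta_z)$, where
$$\gamma(\Theta_p,\Theta_z)=\inf\{\|S\|_\infty:\ \Theta_p^{-1}S\text{ and }(I-S)\Theta_z^{-1}\text{ are stable}\}. \tag{2}$$
Over stabilizing controllers, $\inf\|S-T\|_\infty=\|J\|=\gamma_{\rm opt}+\sqrt{\gamma_{\rm opt}^2-1}$. If $\Theta_z=I-E+b_zE$ with an orthogonal projection $E$, then
$$\gamma(\Theta_p,\Theta_z)=\|\Theta_p(z)^{-1}E\|. \tag{3}$$

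*Proof:* See Appendix B. ∎

**Table I. Maximal margins of multivariable plants.**

| Class | Plants | $k_M$ | $\theta_M$ |
|---|---|---|---|
| full | all | LMIs (4) | LMIs (4) |
| full | one pole, one zero | $\kappa(\gamma_0)\kappa(\gamma_{\rm opt})$ | $\vartheta(\gamma_0)+\vartheta(\gamma_{\rm opt})$ |
| uni | all | $\kappa(\gamma_*)^2$, with $\gamma_*$ from (6) | $2\vartheta(\gamma_*)$ |
| uni | one semisimple zero | as above, with $\gamma_*$ from the linear program (7) | as above |
| diag | all | infinite iff (a), (b) of Theorem 5.1 can be met | $\pi$ in that case |

## III. Matrix Gains and Phases

Let $n_0\le n$ be the degree of the minimal polynomial of $A$. Let $A_0$ be the $n_0\times n_0$ matrix that (1) associates with the *scalar* inner function whose numerator is this polynomial. The matrix $A_0$ records where the poles and zeros lie, while $A$ also records their directions.

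*Theorem 3.1:* Let $\eta=\frac12\ln\mu$ or $\eta=j\theta$. Then $\eta$ is achievable for $\mathcal H_{\rm full}$ if and only if there is a complex polynomial $q$ of degree less than $n_0$ such that
$$\operatorname{Re}\,q(A_0)\succ0,\qquad \operatorname{Re}\big(q(A)\,e^{\eta J}\big)\succ0. \tag{4}$$

*Proof:* See Appendix C. ∎

For fixed $\eta$, the conditions (4) are LMIs in the $2n_0$ real numbers that specify $q$. Bisection on $\eta$ therefore gives $k_M^{\rm full}$ and $\theta_M^{\rm full}$. The proof also builds a real rational controller from any feasible $q$.

*Remark 3.1:* The reason for convexity is that robustness against $\mathcal H_{\rm full}$ is always certified by a *scalar* multiplier. A scalar leaves pole and zero directions unchanged. The multiplied loop therefore satisfies interpolation conditions that are linear in the multiplier. The first inequality in (4) says that the multiplier exists, and the second that the multiplied loop does. ∎

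The first consequence is a factor-of-two law that holds for plants of every order and dimension.

*Corollary 3.1:*
$$\kappa(\gamma_{\rm opt})\le k_M^{\rm full}\le\kappa(\gamma_{\rm opt})^2,\qquad \vartheta(\gamma_{\rm opt})\le\theta_M^{\rm full}\le2\vartheta(\gamma_{\rm opt}). \tag{5}$$
The lower bounds are approached by controllers that nearly minimize $\|S-T\|_\infty$.

*Proof:* The matrix $e^{\eta J}$ is accretive if and only if its Cayley transform $\tanh(\eta/2)J$ has norm less than one. By Proposition 2.2 this means $\mu<\kappa(\gamma_{\rm opt})$ in the gain case and $\theta<\vartheta(\gamma_{\rm opt})$ in the phase case. In that range (4) holds with $q=1$. Moreover, by (B.1), any stabilizing controller with $|\tanh(\eta/2)|\,\|S-T\|_\infty<1$ achieves $\eta$.

Conversely, let $\eta$ be achievable. Appendix C provides a scalar function $f$ for which $f(A)$ and $f(A)e^{\eta J}$ are accretive. Apply Lemma A.3 to $f(A)^{-1}$ and $f(A)e^{\eta J}$, with $M=I$. The resulting accretive matrix is a square root of $e^{\eta J}$. Since $|\operatorname{Im}\eta|<\pi$, it equals $e^{\eta J/2}$. The first part, applied to $\eta/2$, gives the upper bounds. ∎

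*Corollary 3.2:* Suppose that $P$ has one simple pole $p$ and one simple zero $z$ in $\mathbb C_+$, and that their directions form the angle $\varphi$. Put $\gamma_0=(z+p)/|z-p|$. Then $\gamma_{\rm opt}^2=1+(\gamma_0^2-1)\cos^2\varphi$, and
$$k_M^{\rm full}=\kappa(\gamma_0)\,\kappa(\gamma_{\rm opt}),\qquad \theta_M^{\rm full}=\vartheta(\gamma_0)+\vartheta(\gamma_{\rm opt}).$$

*Proof:* The value of $\gamma_{\rm opt}$ follows from (3). The same formula shows that the spectral projections of $A_0$ have norm $\gamma_0$.

A $2\times2$ idempotent $\Pi$ of rank one and norm $\gamma$ is unitarily similar to $\begin{bmatrix}1&\sqrt{\gamma^2-1}\\0&0\end{bmatrix}$. Hence $a\Pi+c(I-\Pi)$ is accretive if and only if $a,c\in\mathbb C_+$ and
$$(\gamma^2-1)\,\frac{|a-c|^2}{4\operatorname{Re}a\operatorname{Re}c}<1 .$$
The fraction is at least $\sinh^2(\frac12\ln|a/c|)$, with equality for positive $a,c$. It is also at least $\tan^2(\frac12\arg(a/c))$, with equality for $c=\bar a$. So $|\ln|a/c||<\ln\kappa(\gamma)$ and $|\arg(a/c)|<2\vartheta(\gamma)$ are necessary, and they are sufficient for these two kinds of pairs respectively.

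Apply this to $(q(p),q(z))$ with $\gamma_0$, and to $(q(p)e^{-\eta},q(z)e^{\eta})$ with $\gamma_{\rm opt}$. Adding the two bounds gives the result. ∎

For $\varphi=0$ the upper bounds in (5) are attained. As $\gamma_0\to\infty$ with $\gamma_{\rm opt}$ fixed, the margins tend to the lower bounds. For $\varphi=\pi/2$ the gain margin is infinite, while the phase margin $\pi/2+\vartheta(\gamma_0)$ can be any number in $(\pi/2,\pi)$.

*Example 3.1:* Let $p=1$, $z=3$ and $\varphi=60^\circ$. The maximal margins are $21.6$ and $79.1^\circ$. The lower bounds in (5) are $7.19$ and $49.1^\circ$. The scalar formulas would predict $51.8$ and $98.2^\circ$. ∎

## IV. A Gain or Phase Common to All Loops

### A. General Plants

A common gain commutes with every dynamic change of input coordinates. As a result the directions drop out, and the scalar formulas hold with $\gamma_{\rm opt}$ replaced by its value for the most favorable directions. For real inner functions, write $\Theta'\sim\Theta$ if they have the same size and the same partial multiplicities at every point of $\mathbb C_+$.

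*Theorem 4.1:* We have $k_M^{\rm uni}=\kappa(\gamma_*)^2$ and $\theta_M^{\rm uni}=2\vartheta(\gamma_*)$, where
$$\begin{aligned}\gamma_*&=\inf\{\gamma(\Theta_p',\Theta_z'):\ \Theta_p'\sim\Theta_p,\ \Theta_z'\sim\Theta_z\}\\ &=\inf\{\|X\Pi X^{-1}\|:\ \operatorname{Re}(XAX^{-1})\text{ is positive semidefinite of rank}\le m\},\end{aligned} \tag{6}$$
and $X$ ranges over the real invertible $n\times n$ matrices.

*Proof:* See Appendix D. ∎

*Corollary 4.1:* Let $\bar\nu$ and $\bar\ell$ be the largest geometric multiplicities of a pole and of a zero in $\mathbb C_+$. Then $k_M^{\rm uni}=\infty$, or equivalently $\theta_M^{\rm uni}=\pi$, if and only if $\bar\nu+\bar\ell\le m$.

*Proof:* If $\bar\nu+\bar\ell\le m$, choose $\Theta_p'$ and $\Theta_z'$ diagonal, with their nonconstant entries in the first $\bar\nu$ and the last $\bar\ell$ positions respectively. Then $S=\operatorname{diag}(0_{\bar\nu},I)$ is allowed in (2), so $\gamma_*=1$.

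Otherwise take a pole $p$ and a zero $z$ of these multiplicities. For every pair $\Theta_p',\Theta_z'$, a dimension count gives a unit vector $v$ with $v^*\Theta_p'(p)=0$ and $\Theta_z'(z)v=0$. For $S$ as in (2), the function $v^*Sv$ is $0$ at $p$ and $1$ at $z$. The Schwarz lemma gives $\gamma_*\ge1/|b_p(z)|>1$. ∎

### B. Plants with One Nonminimum-Phase Zero

The infimum in (6) involves a rank constraint. We now evaluate it when there is a single zero location in $\mathbb C_+$, with no restriction on the poles.

For each pole $p\in\mathbb C_+$ and each $k\ge1$, let $\nu$ be the number of partial multiplicities of $p$ that are at least $k$. If $\nu>0$, call $(p,\nu)$ a *layer*. List the layers, with repetitions, as $(p_1,\nu_1),\dots,(p_L,\nu_L)$. Eigenvalues $\lambda_1\ge\dots\ge\lambda_m$ and singular values are taken in decreasing order.

*Theorem 4.2:* Suppose that $z$ is the only zero of $P$ in $\mathbb C_+$, and that it has $\ell$ nonzero partial multiplicities, all equal to one. Put $c_i=\ln|(z+p_i)/(z-p_i)|$. Then
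$$\ln\gamma_*=\min\ \lambda_{m-\ell+1}\Big(\sum_{i=1}^Lc_iE_i\Big), \tag{7}$$
where $E_i$ ranges over the orthogonal projections of rank $\nu_i$ in $\mathbb C^m$. This minimum is the value of a linear program with $O(Lm^2)$ variables and constraints.

*Proof:* See Appendix E. ∎

Formula (6) is symmetric in $\Pi$ and $I-\Pi$. The theorem therefore also holds with poles and zeros interchanged.

*Corollary 4.2:* In Theorem 4.2, suppose that every pole in $\mathbb C_+$ has geometric multiplicity one. If $\ell<m$, then $\gamma_*=1$. If $\ell=m$, then
$$\gamma_*=\max\Big\{\max_i\Big|\frac{z+p_i}{z-p_i}\Big|,\ \prod_i\Big|\frac{z+p_i}{z-p_i}\Big|^{1/m}\Big\},$$
where the poles are repeated according to algebraic multiplicity.

*Proof:* The first case is Corollary 4.1. In the second, all $\nu_i=1$, and $\lambda_1(\sum c_iE_i)\ge c:=\max\{\max_ic_i,\frac1m\sum_ic_i\}$.

Consider the vector $(c,\dots,c,r,0,\dots,0)\in\mathbb R^L$ with $0\le r<c$ and sum $\sum c_i$. It has at most $m$ nonzero entries and majorizes $(c_1,\dots,c_L)$. By Horn's theorem [25], it is the spectrum of a symmetric matrix with diagonal $(c_i)$. That matrix is the Gram matrix of vectors $\sqrt{c_i}\,v_i$ with unit vectors $v_i\in\mathbb R^m$. The choice $E_i=v_iv_i^T$ attains $c$. ∎

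A blocking zero is unavoidable in discrete time, where strict causality places one at infinity.

*Corollary 4.3:* Consider $x_{t+1}=A_dx_t+B_d\Delta u_t$ under causal dynamic LTI state feedback. Let $(A_d,B_d)$ be stabilizable, let $B_d$ have full column rank $m$, and suppose that $-1$ is not an eigenvalue of $A_d$. Let $\alpha_1,\dots,\alpha_L$, $L\geq1$, be the eigenvalues outside the closed unit disk, repeated according to multiplicity, and suppose each has geometric multiplicity one. Then the maximal common margins are $\kappa(\gamma_*)^2$ and $2\vartheta(\gamma_*)$, with
$$\gamma_*=\max\Big\{\max_i|\alpha_i|,\ \prod_i|\alpha_i|^{1/m}\Big\}.$$

*Proof:* Substitute $\alpha=(1+s)/(1-s)$ in $(\alpha I-A_d)^{-1}B_d$. The result satisfies Assumption 2.1. Its only zero in $\bar{\mathbb C}_+$ is $z=1$, which is semisimple with $\ell=m$, and $|(1+p_i)/(1-p_i)|=|\alpha_i|$. Now apply Corollary 4.2. The controllers of Lemma B.1 are finite at $s=1$, because $S(1)=I$, so they are causal. The necessity part of that lemma does not use properness in $s$, so it covers all causal controllers. ∎

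*Example 4.1:* Let the unstable eigenvalues be $2,3,4$. With one input, $k_M^{\rm uni}=(25/23)^2\approx1.18$. With two inputs, the best division of the modes between two decoupled loops gives $(7/5)^2=1.96$. The optimum has $\gamma_*=\sqrt{24}$ and equals $2.29$. This value is the same for every admissible $B_d$ of rank two, even if the second input drives only a stable mode. ∎

*Remark 4.1:* With higher geometric multiplicities, (7) is no longer a matter of averaging. For $m=\ell=3$ and two layers of rank two and weight $c$, the two planes must intersect. Thus $\ln\gamma_*=2c$, although the average eigenvalue is $4c/3$. ∎

## V. Independent Loop Gains

The loop-wise margins lie between those of Sections III and IV. The next theorem determines when the gain margin is unbounded. It also shows that, unless P = NP, this class admits no efficient general solution.

*Theorem 5.1:* We have $k_M^{\rm diag}=\infty$ if and only if there is a set $\mathcal I\subset\{1,\dots,m\}$ such that

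(a) every pole direction has a nonzero entry with index in $\mathcal I$;

(b) every zero direction has a nonzero entry with index outside $\mathcal I$.

In that case $\theta_M^{\rm diag}=\pi$. For plants with rational coefficients, deciding whether $k_M^{\rm diag}=\infty$ is NP-hard.

*Proof:* See Appendix F. ∎

## VI. Conclusion

The three multivariable versions of the gain and phase margin problem behave very differently. For matrix perturbations the problem is exactly a pair of LMIs, and $\mathcal H_\infty$ design is within a sharp factor of two of the optimum. For a common gain the directions are irrelevant, and with one semisimple zero the optimum is a linear program. For independent gains, even finiteness of the margin is NP-hard to decide.

Some questions are left open. With several distinct zeros, (6) is exact and finite-dimensional, but we have no convex form for it. Finite loop-wise margins are only bracketed. Plants outside Assumption 2.1 are not covered. Finally, Theorem 3.1 supplies the benchmark needed to extend the comparison of [4] to multivariable PID control.

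## Appendix A. Mathematical Preliminaries

Let $\mathcal D$ be the algebra of complex functions that are analytic in $\mathbb C_+$ and continuous on $\bar{\mathbb C}_+$. Stable rational functions are dense in it. A matrix function over $\mathcal D$ is *accretive* if all its values are; by the maximum principle it suffices to check the boundary. Accretive matrices form a convex cone that is closed under inversion and complex conjugation. A matrix $M$ is accretive if and only if $\mathcal C(M)=(M-I)(M+I)^{-1}$ exists and has norm less than one.

For any real inner $\Theta_p,\Theta_z$, with $A$ given by (1), define
$$\mathcal A=\{F=hI+\Theta_pQ\Theta_z:\ h\in\mathcal D,\ Q\in\mathcal D^{m\times m}\},\qquad \hat F=h(A).$$
The first lemma is Nevanlinna–Pick theory in the form we need.

*Lemma A.1:*

(i) $\mathcal A$ is a closed algebra, invariant under $\#$. The map $F\mapsto\hat F$ is a homomorphism onto the polynomials in $A$, with kernel $\Theta_p\mathcal D^{m\times m}\Theta_z$, and it commutes with conjugation. For $M$ in its range, $\|M\|=\inf\{\|F\|_\infty:\hat F=M\}$.

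(ii) Let $\psi$ be analytic on a simply connected domain that contains the eigenvalues of $F(s)$ for all $s\in\bar{\mathbb C}_+$. Then $\psi(F)\in\mathcal A$ and $\widehat{\psi(F)}=\psi(\hat F)$.

(iii) A polynomial $M$ in $A$ is accretive if and only if $M=\hat F$ for some accretive $F\in\mathcal A$.

*Proof:* (i) We have $\Theta_p^{-1}F\Theta_z^{-1}=h\Theta^{-1}+Q$. Its principal part in $\mathbb C_+$ is $B^T(sI-A)^{-1}h(A)B$, and by minimality this determines $h(A)$. So $\hat F$ is well defined and has the stated kernel. The kernel is closed and has finite codimension in $\mathcal A$, so $\mathcal A$ is closed. The algebraic statements follow by multiplication.

Both Gramians of the realization (1) equal $I$, so the principal part has Hankel norm $\|h(A)\|$. By Nehari's theorem [19], [20], the Hankel norm is the distance to $\mathcal H_\infty$. For a continuous symbol this equals the distance to $\mathcal D^{m\times m}$.

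(ii) If $\lambda$ is an eigenvalue of $A$, then $F(\lambda)-h(\lambda)I$ is singular. Hence the domain contains the spectrum of $\hat F$. Approximate $\psi$ locally uniformly by polynomials, using Runge's theorem, and apply (i).

(iii) Apply (i) and (ii) to the Cayley transforms. ∎

*Lemma A.2:* For a square matrix $W$, the following are equivalent.

(a) $\det(I-WH)\ne0$ for all $H\in\mathcal H_{\rm full}$.

(b) $I-W$ is invertible, and the numerical range of $Z=(I+W)(I-W)^{-1}$ does not meet $(-\infty,0]$.

*Proof:* Condition (a) fails if and only if $HWx=x$ for some $x\ne0$ and some $H\in\mathcal H_{\rm full}$. Given $x\neq0$, such an $H$ exists if and only if $\|x\|\le\|Wx\|$ and $x^*Wx$ is real. Necessity is clear, and for sufficiency take a scaled reflection. The choice $H=I$ shows that (a) makes $I-W$ invertible. For $v=(I-W)x$,
$$v^*Zv=\|x\|^2-\|Wx\|^2+2j\operatorname{Im}x^*Wx ,$$
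and the equivalence follows. ∎

The next lemma is the commuting case of Drury's geometric mean of accretive matrices [21]. Square roots are principal.

*Lemma A.3:* Let $M_1,M_2$ be polynomials in $A$ with spectra in $\mathbb C_+$, and let $M$ commute with $A$. If $M_1M$ and $M_2M$ are accretive, then so is $M_1^{1/2}M_2^{1/2}M$.

*Proof:* For $a,c\in\mathbb C_+$ we have $\sqrt a\sqrt c=\frac2\pi\int_0^\infty(t/a+1/(tc))^{-1}dt/t$. By the functional calculus,
$$M_1^{1/2}M_2^{1/2}M=\frac2\pi\int_0^\infty\big(t(M_1M)^{-1}+t^{-1}(M_2M)^{-1}\big)^{-1}\frac{dt}t .$$
The integrand is accretive. ∎

*Lemma A.4* ([22], [23, Thm. 4.2], [24]): Let $\lambda^{(1)},\dots,\lambda^{(r)},\lambda\in\mathbb R^m$ be decreasing vectors. The following are equivalent.

(a) There are Hermitian matrices with spectra $\lambda^{(i)}$ whose sum has spectrum $\lambda$.

(b) There are complex matrices with singular values $\exp\lambda^{(i)}$ whose product has singular values $\exp\lambda$.

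(c) Statement (b) holds with real matrices.

For $r=2$, the triples satisfying (a) form the projection of a polyhedral cone, the hive cone, which is given by $O(m^2)$ explicit inequalities in $O(m^2)$ variables.

## Appendix B. Reduction to Interpolation and Proof of Proposition 2.2

Let $K$ stabilize $P$, and write $K=X^{-1}Y$ with stable $X,Y$ and $XD+YN=I$. Then $S=DX$. For an invertible constant $\Delta$, the controller stabilizes $P\Delta=N(\Delta^{-1}D)^{-1}$ if and only if
$$\det(X\Delta^{-1}D+YN)=\det(S+T\Delta)/\det\Delta$$
has no zero in $\bar{\mathbb C}_+$.

Put $\zeta=\tanh(\eta/2)$ and $G=S-T$. For each of the three classes, the matrices $e^{\eta H}$ form the same set as the matrices $\Delta=(I+\zeta H)(I-\zeta H)^{-1}$. For the latter, $S+T\Delta=(I-\zeta GH)(I-\zeta H)^{-1}$. Hence a stabilizing $K$ achieves $\eta$ if and only if
$$G(\bar{\mathbb C}_+)\subset\mathcal O_{\mathcal H}:=\{M:\det(I-\zeta MH)\ne0\text{ for all }H\in\mathcal H\}. \tag{B.1}$$
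The set $\mathcal O_{\mathcal H}$ satisfies the hypotheses of the next lemma. Call $G$ *admissible* if $G\in\mathcal A$, $G$ is real, and $\hat G=J$.

*Lemma B.1:* Let $\mathcal O$ be an open set of matrices with $\pm I\in\mathcal O$ and $t\mathcal O\subset\mathcal O$ for $0\le t\le1$. There is a stabilizing controller with $(S-T)(\bar{\mathbb C}_+)\subset\mathcal O$ if and only if some admissible $G$ satisfies $G(\bar{\mathbb C}_+)\subset\mathcal O$.

*Proof:* **Step 1: The attainable sensitivities.** The Smith–McMillan form over the real stable functions provides a left inverse $P^L$ of $P$ such that $PP^L$ is stable and the poles of $P^L$ in $\bar{\mathbb C}_+$ are zeros of $P$. If $K$ stabilizes $P$, then $PS$ and $TP^L=SK\,PP^L$ are stable.

Conversely, let $S$ be real and stable with $S(\infty)=I$, and let $PS$ and $TP^L$ be stable. Then $K=S^{-1}TP^L$ is proper and has sensitivity $S$. Also
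$$PSK=P(TP^L)=PP^L-(PS)P^L .$$
The first expression is finite away from the poles of $P$, and the second away from its zeros. By Assumption 2.1, $K$ stabilizes $P$.

By coprimeness, $PS$ and $TP^L$ are finite in $\mathbb C_+$ if and only if $\Theta_p^{-1}S$ and $T\Theta_z^{-1}$ are. Choose a real stable scalar $g$ such that $g+1$ is divisible by $\det\Theta_p$ and $g-1$ by $\det\Theta_z$. Then $g(A)=J$. Since $S=(I+G)/2$ and $T=(I-G)/2$, and since poles and zeros are disjoint, the two conditions say that $\Theta_p^{-1}(G-gI)\Theta_z^{-1}$ is analytic in $\mathbb C_+$. That is,
$$\Theta_p^{-1}S\text{ and }T\Theta_z^{-1}\text{ are analytic in }\mathbb C_+\iff G\in\mathcal A\text{ and }\hat G=J. \tag{B.2}$$
This proves necessity.

Let $\mathcal B_+$ consist of $\infty$ and the imaginary zeros of $P$, and let $\mathcal B_-$ consist of the imaginary poles. These sets are disjoint; let $\mathcal B$ be their union. The remaining conditions on $S$ hold if $G\mp I$ vanishes on $\mathcal B_\pm$ to a sufficiently high order $d$.

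**Step 2: The boundary values.** Let $G$ be admissible with values in $\mathcal O$. The set
$$\mathcal K=\{tG(s):0\le t\le1,\ s\in\bar{\mathbb C}_+\}\cup\{tI:-1\le t\le1\}$$
is a compact subset of $\mathcal O$. Choose $\delta>0$ so that $\mathcal O$ contains its $4\delta$-neighborhood. Put
$$y_+=s+\sum_{j\omega\in\mathcal B_+\setminus\{\infty\}}\frac1{s-j\omega},\qquad y_-=\sum_{j\omega\in\mathcal B_-}\frac1{s-j\omega},\qquad r_\pm=\frac1{1+y_\pm}.$$
Then $|r_\pm|\le1$ and $\operatorname{Re}r_\pm\ge0$, and $r_\pm$ vanishes exactly on $\mathcal B_\pm$. For $a>0$, the function $r_\pm^a\in\mathcal D$ is real and takes values within $a\pi/2$ of $[0,1]$. As $a\to0$, it tends to $1$ uniformly on compact sets disjoint from $\mathcal B_\pm$. Define
$$G_{a,b}=r_+^ar_-^a\,G+(r_-^b-r_+^b)I\in\mathcal A .$$

For small $a$, the first term stays within $\delta$ of $\mathcal K$, and it has norm less than $\delta$ on a neighborhood of $\mathcal B$. For $b$ small, depending on $a$, the second term stays within $\delta$ of $\mathcal K$, and it has norm less than $\delta$ outside that neighborhood. So $G_{a,b}$ stays within $2\delta$ of $\mathcal K$.

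As $a,b\to0$, we have $\hat G_{a,b}\to J$, and the values of $G_{a,b}$ on $\mathcal B_\pm$ are scalar matrices tending to $\pm I$. These finitely many errors can be removed by adding a real stable scalar function of norm less than $\delta$. We obtain an admissible $G_1$ that stays within $3\delta$ of $\mathcal K$ and equals $\pm I$ on $\mathcal B_\pm$.

**Step 3: Rational approximation.** Choose $g$ so that, in addition, $g\mp1$ vanishes to order $d$ on $\mathcal B_\pm$. Then $G_1=gI+\Theta_pQ\Theta_z$, where $Q$ is real and vanishes on $\mathcal B$.

Let $r=1/(1+y_++y_-)$ and $w_k=r/(r+1/k)$. We have $|w_k|\le1$, and $w_k\to1$ uniformly on compact sets disjoint from $\mathcal B$. Hence $w_k^dQ\to Q$ uniformly. Take $k$ large and a real stable $Q'$ close to $Q$. Then $gI+\Theta_pw_k^dQ'\Theta_z$ has values in $\mathcal O$ and meets all the conditions of Step 1. ∎

*Proof of Proposition 2.2:* An idempotent is unitarily similar to a direct sum of blocks $0$, $1$ and $\begin{bmatrix}1&c\\0&0\end{bmatrix}$. Since $\Pi\ne0,I$, it follows that $\|\Pi\|=\|I-\Pi\|$ and $\|J\|=\|\Pi\|+\sqrt{\|\Pi\|^2-1}$.

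By (B.2) and Lemma A.1(i), the infimum (2) is $\|I-\Pi\|$. For the two infima over controllers, apply Lemma B.1 to $\{M:\|I-M\|<2\gamma\}$ and to $\{M:\|M\|<\beta\}$ with $\gamma,\beta>1$. Then use Lemma A.1(i), averaging $G$ with $G^\#$ to make it real.

For (3), write $S=\Theta_pS_1$. The remaining condition is $S_1(z)E=\Theta_p(z)^{-1}E$, and the constant $S_1=\Theta_p(z)^{-1}E$ has the least norm. ∎

## Appendix C. Proof of Theorem 3.1

**Step 1: Necessity.** Let $\eta$ be achievable. By Lemma B.1 there is an admissible $G$ with values in $\mathcal O_{\mathcal H_{\rm full}}$. Taking $H=xI$ shows that the eigenvalues of $W=\zeta G$ lie in the simply connected domain
$$\Omega=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big).$$
By Lemma A.1(ii), $Z=(I+W)(I-W)^{-1}$ belongs to $\mathcal A$, and
$$\hat Z=(I+\zeta J)(I-\zeta J)^{-1}=e^{\eta J}.$$

Fix a boundary point $s$. The numerical range of $Z(s)$ is compact and convex, and by Lemma A.2 it misses $(-\infty,0]$. Separating the two sets by a line gives $\phi\in(-\pi/2,\pi/2)$ such that $e^{j\phi}Z(s)$ is accretive. The set of all such $\phi$ is an open interval, and each of them remains valid at nearby points. A partition of unity therefore yields a valid continuous function $\phi(s)$ on the compactified imaginary axis.

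Approximate $\phi$ uniformly by $\operatorname{Im}u$ with $u\in\mathcal D$, and put $f=e^u$. If the approximation is close enough, both $f$ and $fZ$ are accretive. By Lemma A.1(iii), the matrices $f(A_0)$, $f(A)$ and $f(A)e^{\eta J}$ are accretive. Since $A$ and $A_0$ have the same minimal polynomial, a polynomial $q$ of degree less than $n_0$ satisfies $q(A)=f(A)$ and $q(A_0)=f(A_0)$. It solves (4).

**Step 2: A symmetric multiplier.** Now let $q$ solve (4). Lemma A.1(iii), in the scalar case, gives an accretive $f\in\mathcal D$ with $f(A_0)=q(A_0)$. Then $f(A)=q(A)$.

The controller must be real, so we symmetrize $f$. In the gain case put $\varepsilon=1$ and $F^\flat=F^\#$. In the phase case put $\varepsilon=-1$ and $F^\flat=(F^\#)^{-1}$. For constant matrices, $\#$ is entrywise conjugation. In both cases $\flat$ preserves accretivity and respects products of commuting factors, and
$$\bar\zeta=\varepsilon\zeta,\qquad (e^{\eta J})^\flat=e^{\eta J},\qquad \mathcal C(F^\flat)=\varepsilon\,\mathcal C(F)^\# .$$
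Hence $f^\flat(A)e^{\eta J}=(f(A)e^{\eta J})^\flat$ is accretive. By Lemma A.3 we may replace $f$ with $\sqrt f\sqrt{f^\flat}$. We may thus assume that $f$ is accretive, that $f^\flat=f$, and that $M=f(A)e^{\eta J}$ is accretive. Then $M^\flat=M$.

**Step 3: The controller.** The matrix $\mathcal C(M)$ is a polynomial in $A$, has norm less than one, and satisfies $\mathcal C(M)^\#=\varepsilon\,\mathcal C(M)$. By Lemma A.1(i) there is $\Phi\in\mathcal A$ with $\hat\Phi=\mathcal C(M)$ and $\|\Phi\|_\infty<1$. Replacing $\Phi$ by $(\Phi+\varepsilon\Phi^\#)/2$, we may assume that $\Phi^\#=\varepsilon\Phi$. Put
$$F=(I+\Phi)(I-\Phi)^{-1},\qquad Z=F/f .$$
Then $F\in\mathcal A$ is accretive, with $F^\flat=F$ and $\hat F=M$. Consequently $Z\in\mathcal A$, $Z^\flat=Z$ and $\hat Z=e^{\eta J}$.

For $x\ne0$, the number $x^*Z(s)x$ is a quotient of two points of $\mathbb C_+$, so it is not in $(-\infty,0]$. By Lemma A.1(ii), $W=\mathcal C(Z)$ belongs to $\mathcal A$, with $\hat W=\zeta J$ and $W^\#=\varepsilon W$. Therefore $G=W/\zeta$ is admissible. By Lemma A.2 its values lie in $\mathcal O_{\mathcal H_{\rm full}}$, and Lemma B.1 provides the controller. ∎

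## Appendix D. Proof of Theorem 4.1

**Step 1: Conformal mapping.** For $\mathcal H_{\rm uni}$, condition (B.1) says that the eigenvalues of $\zeta G$ lie in $\Omega$. The odd function $\psi(w)=w/(1+\sqrt{1-w^2})$ maps $\Omega$ conformally onto the unit disk, with inverse $\xi\mapsto2\xi/(1+\xi^2)$. Put $\xi=\psi(\zeta)=\tanh(\eta/4)$.

Since $\psi$ is odd and $J^2=I$, we have $\psi(\zeta J)=\xi J$. The numbers $\zeta$ and $\xi$ are both real or both imaginary. By Lemma A.1(ii), the map $G\mapsto R=\psi(\zeta G)/\xi$ is therefore a bijection from the admissible functions satisfying (B.1) onto the admissible functions with $\max_s\rho(R(s))<1/|\xi|$. Here $\rho$ is the spectral radius. Hence $\eta$ is achievable if and only if
$$|\tanh(\eta/4)|\,\beta_*<1,\qquad \beta_*=\inf_{R\text{ admissible}}\ \max_{s\in\bar{\mathbb C}_+}\rho(R(s)). \tag{D.1}$$

**Step 2: From spectral radius to norm.** An admissible $R$ has the form $gI+\Theta_pQ\Theta_z$ with $Q$ real. It has the same eigenvalues as $R'=gI+\Theta Q$. Call a real stable matrix *unimodular* if its inverse is stable. By the Smith form, $\Theta'\sim\Theta$ if and only if $\Theta'=U\Theta U'$ with unimodular $U,U'$. Let $A'$ be the matrix (1) of $\Theta'$. We claim that
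$$\beta_*=\inf_{\Theta'\sim\Theta}\|g(A')\| . \tag{D.2}$$

Indeed, $gI+\Theta'Q'=U(gI+\Theta U'Q'U)U^{-1}$. Minimizing the norm of the left side by Lemma A.1(i), and averaging to make $Q'$ real, gives $\beta_*\le\|g(A')\|$.

Conversely, suppose that $\rho(R')<\beta$ on $\bar{\mathbb C}_+$. By continuity we may take $Q$ rational. On the imaginary axis, the equation $Y-\beta^{-2}R'^*YR'=I$ has a unique solution. This solution is real rational, bounded, and at least $I$. It has a spectral factorization $Y=U^*U$ with $U$ unimodular, and then $\|UR'U^{-1}\|_\infty<\beta$. Write $U\Theta=\Theta'U_1$ with $\Theta'$ real inner and $U_1$ unimodular. Then $UR'U^{-1}=gI+\Theta'U_1QU^{-1}$, so $\|g(A')\|<\beta$. This proves (D.2).

**Step 3: The two forms of (6).** We have $\Theta'\sim\Theta$ if and only if $A'=XAX^{-1}$ for some real $X$, and then $g(A')=I-2X\Pi X^{-1}$. By (1), $\operatorname{Re}A'$ is positive semidefinite of rank at most $m$.

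Conversely, if $A'=XAX^{-1}$ has this property, write $A'+A'^T=B'B'^T$ with $m$ columns in $B'$. Then (1) defines a real inner $\Theta'$. The realization is minimal by the eigenvector test, because $A'$ has no imaginary eigenvalue.

Finally, the functions $\Theta'\sim\Theta$ are exactly the products $\Theta_z'\Theta_p'$ with $\Theta_z'\sim\Theta_z$ and $\Theta_p'\sim\Theta_p$, since the two factors have disjoint zeros. For such a product, $\gamma(\Theta_p',\Theta_z')=\|X\Pi X^{-1}\|$, as in Proposition 2.2. So the two infima in (6) agree, and $\beta_*=\gamma_*+\sqrt{\gamma_*^2-1}$. Substitution in (D.1) gives $\mu<\kappa(\gamma_*)^2$ and $\theta<2\vartheta(\gamma_*)$. ∎

## Appendix E. Proof of Theorem 4.2

The zero $z$ is real. The functions $\Theta_z'\sim\Theta_z$ are $I-E+b_zE$, where $E$ is a real orthogonal projection of rank $\ell$. Minimizing (3) over $E$ gives
$$\gamma_*=\inf_{\Theta_p'\sim\Theta_p}\sigma_{m-\ell+1}\big(\Theta_p'(z)^{-1}\big), \tag{E.1}$$
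where $\sigma_k$ denotes the $k$th singular value.

**Step 1: The lower bound.** Let $p$ be a zero of $\Theta_p'$, and let $E$ project onto the left kernel of $\Theta_p'(p)$. Dividing $\Theta_p'$ on the left by $I-E+b_pE$ leaves an inner function in which each nonzero partial multiplicity at $p$ has dropped by one. Repeating this gives a factorization of $\Theta_p'$ into $L$ factors $I-E_i+b_{p_i}E_i$ with $\operatorname{rank}E_i=\nu_i$.

At $z$, the inverse of the $i$th factor has logarithmic singular values $c_i$, repeated $\nu_i$ times, and $0$ otherwise. By Lemma A.4, (b)⇒(a), the logarithmic singular values of $\Theta_p'(z)^{-1}$ form the spectrum of a sum as in (7). So $\ln\gamma_*$ is at least the right side of (7).

**Step 2: Real elementary factors.** For real $p$ and a real subspace $V$ with orthogonal projection $E$, put $\Xi_{p,V}=I-E+b_pE$. For nonreal $p$ and a complex subspace $V$, put
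$$\Xi_{p,V}=(I-E+b_pE)(I-E'+b_{\bar p}E'),$$
where $E'$ projects onto $(I-E+b_p(\bar p)E)^*\bar V$. The range of this inner function on $\mathcal H_2$ is $\{u:u(p)\perp V,\ u(\bar p)\perp\bar V\}$. An inner function is determined by its range, so $\Xi_{p,V}$ is real. In both cases $\Xi_{p,V}$ depends real-analytically on $V$, and $O\,\Xi_{p,V}O^T=\Xi_{p,OV}$ for real orthogonal $O$.

Let $p$ be nonreal and $c=-\ln|b_p(z)|$. We claim that, for any two projections $E_1,E_2$ of rank $\nu$, there is a $V$ of dimension $\nu$ such that the logarithmic singular values of $\Xi_{p,V}(z)^{-1}$ form the spectrum of $c(E_1+E_2)$.

By the canonical form of a pair of projections of equal rank, that spectrum splits into three kinds of blocks:

- single values $2c$, on which both projections have rank one;
- single values $0$, on which both have rank zero;
- pairs $c\pm t$ with $0\le t\le c$, on which both have rank one.

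The first two kinds are realized by the scalars $b_pb_{\bar p}$ and $1$. For the third, take $V=\operatorname{span}(\cos a,\,j\sin a)^T\subset\mathbb C^2$. The logarithmic singular values always add up to $2c$. They are $(2c,0)$ at $a=0$, and $(c,c)$ at $a=\pi/4$, where $V\perp\bar V$. By continuity every $t$ occurs. A direct sum proves the claim.

**Step 3: The upper bound.** Let $E_1,\dots,E_L$ attain the minimum in (7). Group each layer at a nonreal pole with its conjugate layer, which has the same rank and weight, and leave the real layers single. The sum in (7) becomes $H_1+\dots+H_r$, with one Hermitian term for each group.

By Lemma A.4, (a)⇒(c), there are real matrices $M_k$ whose logarithmic singular values form the spectrum of $H_k$, and whose product has as logarithmic singular values the spectrum of the sum. By Step 2, each $M_k$ equals $\Xi_k(z)^{-1}$ up to real orthogonal factors on both sides, where $\Xi_k=\Xi_{p,V_k}$ has the pole and the rank of the $k$th group.

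Move the orthogonal factors to one end of the product; this only rotates the subspaces $V_k$. We obtain a real inner function $\Xi=\Xi_r\cdots\Xi_1$ for which $\ln\sigma_{m-\ell+1}(\Xi(z)^{-1})$ equals the minimum in (7).

**Step 4: The partial multiplicities.** It remains to perturb the $V_k$ so that $\Xi\sim\Theta_p$. For a pole $p$ and $1\le t\le m$, the sum of the $t$ smallest partial multiplicities of $\Theta_p$ at $p$, zeros included, is
$$o_t(p)=\sum_{i:\,p_i=p}\max(\nu_i-m+t,0).$$
The $t\times t$ minors of a factor of rank $\nu_i$ vanish at $p_i$ to order at least $\max(\nu_i-m+t,0)$. By the Cauchy–Binet formula, the $t\times t$ minors of $\Xi$ vanish at $p$ to order at least $o_t(p)$. Thus $\Xi\sim\Theta_p$ exactly when, for every $p$ and $t$, some such minor has a nonzero Taylor coefficient of order $o_t(p)$.

These coefficients are real-analytic functions on a product of Grassmannians, which is connected. The condition holds when each $V_k$ is spanned by the first coordinate vectors, because $\Xi$ is then diagonal with the required multiplicities. It therefore holds on a dense set. Continuity of singular values and (E.1) complete the proof of (7).

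Finally, take as unknowns the spectra of the partial sums in (7). Consecutive spectra are linked by the hive inequalities of Lemma A.4. These constraints are also sufficient, because each new pair of matrices can be conjugated so that its first member is the partial sum already constructed. The objective is one coordinate of the last spectrum. This is the stated linear program. ∎

## Appendix F. Proof of Theorem 5.1

**Step 1: Sufficiency.** Order the inputs so that $\mathcal I$ comes first. We look for
$$T=\begin{bmatrix}I&X\\0&0\end{bmatrix},\qquad S=\begin{bmatrix}0&-X\\0&I\end{bmatrix}.$$
Let $R_1,R_2$ be the corresponding block rows of $\Theta_p$, and $C_1,C_2$ the block columns of $\Theta_z$.

By (a), $R_2$ has an analytic right inverse $R_2^+$ near each pole in $\mathbb C_+$. There the choice $X=-R_1R_2^+$ gives $S=\Theta_p[\,0\ \ R_2^+]$. By (b), $C_1$ has an analytic left inverse $C_1^+$ near each zero in $\mathbb C_+$. There the choice $X=C_1^+C_2$ gives $T=\begin{bmatrix}C_1^+\\0\end{bmatrix}\Theta_z$.

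Make these local choices symmetric under conjugation, and take a real stable $X$ that matches them to order $n$. By (B.2), $G=S-T$ is admissible. It is triangular, so $\det(I-\zeta GH)=\prod_i(1\pm\zeta H_{ii})\ne0$ for all $H\in\mathcal H_{\rm diag}$. By Lemma B.1, every $\eta$ is achievable.

**Step 2: Necessity.** Suppose that $K$ achieves a real $\eta$. For $x\in[-\eta,\eta]^m$, the function
$$\chi(s,x)=\det\big(S(s)+T(s)\operatorname{diag}(e^{x_i})\big)=\sum_{\mathcal I}a_{\mathcal I}(s)\exp\sum_{i\in\mathcal I}x_i$$
has no zero in $\mathbb C_+$. Here $a_{\mathcal I}$ is the determinant whose columns are taken from $T$ for indices in $\mathcal I$ and from $S$ otherwise.

Let $\Lambda$ be the spectrum of $A$. For a pole direction $w$ at $p$, we have $w^*S(p)=0$ and $w^*T(p)=w^*$. For a zero direction $v$ at $z$, we have $T(z)v=0$. Consequently, if $\mathcal I$ violates (a) or (b), then $a_{\mathcal I}$ vanishes at some point of $\Lambda$. It suffices to show that, when $\eta$ is large, some $a_{\mathcal I}$ has no zero in $\Lambda$.

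Suppose that $x$ and $x+\tau e_i$ lie in the cube, where $e_i$ is the $i$th coordinate vector. Since $\chi$ is affine in $e^{x_i}$, the ratio $r_i(s)=\chi(s,x+\tau e_i)/\chi(s,x)$ omits $(-\infty,0]$. The Schwarz–Pick lemma, applied to $\sqrt{r_i}$, gives
$$\big|\ln|r_i(s)|-\ln|r_i(s')|\big|\le C\qquad(s,s'\in\Lambda), \tag{F.1}$$
where $C$ depends only on $\Lambda$. Fix $\tau>C+2\ln3$, and put $\delta=\tau+(m+1)\ln2$.

Consider the points $x$ at which, for some $s\in\Lambda$, two nonzero terms of $\chi(s,x)$ have log-moduli within $\delta$ of each other. These points form at most $4^m|\Lambda|$ slabs, each of width $2\delta$ along some coordinate axis. If $\eta$ exceeds a bound that does not depend on $K$, the slabs cannot cover $[-\eta,\eta-\tau]^m$. Choose $x$ in this cube and outside them.

For each $s\in\Lambda$, one term, with index $\mathcal I(s)$, then exceeds every other by the factor $2^{m+1}$, both at $x$ and at each $x+\tau e_i$. At these points $|\chi|$ is between $1/2$ and $3/2$ times the modulus of that term. Hence $\ln|r_i(s)|$ is within $\ln3$ of $\tau$ if $i\in\mathcal I(s)$, and within $\ln3$ of $0$ otherwise. By (F.1), the set $\mathcal I(s)$ is the same for all $s\in\Lambda$. Its coefficient $a_{\mathcal I}$ has no zero in $\Lambda$, as required.

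**Step 3: Hardness.** Given nonempty sets $\mathcal E_1,\dots,\mathcal E_r\subset\{1,\dots,m\}$, it is NP-complete to decide whether some $\mathcal I$ meets every $\mathcal E_k$ and contains none of them. This is the set splitting problem [26].

Let $w_k$ be the indicator vector of $\mathcal E_k$. Put $p_k=k$, $z_k=r+k$ and $b(s)=\prod_k(s-z_k)/(s+1)^r$. Form $P$ by stacking the blocks
$$b(s)I,\qquad \frac{b(s)}{s-z_k}\big(|\mathcal E_k|\,I-w_kw_k^T\big),\qquad \frac{b(s)}{s-p_k}\,w_k^T\qquad(k=1,\dots,r).$$
This plant has a description of polynomial size.

Because of the first block, its zeros in $\bar{\mathbb C}_+$ can only be the points $z_k$. The kernel of $P(z_k)$ is spanned by $w_k$. Its poles in $\bar{\mathbb C}_+$ are the points $p_k$, and $PS$ is finite at $p_k$ exactly when $w_k^TS(p_k)=0$. So the pole directions at $p_k$ are the multiples of $w_k$.

Thus Assumption 2.1 holds, and conditions (a) and (b) say precisely that $\mathcal I$ splits every $\mathcal E_k$. ∎
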